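\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bfa}{{\bf a}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\oE}{\overline E}
\newcommand{\oj}{\overline\jmath}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title[Loss of gradient continuity in homogenization]{Loss of gradient continuity in the homogenization of singular $p$-Laplace type equations}
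\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $1<p<4/3$ and $n\geq8$, we construct a periodic scalar integrand with the ellipticity of the $p$-Laplacian whose homogenized functional has a Lipschitz minimizer that is not $C^1$.

As a consequence, the large-scale $C^{1,\alpha}$ theory of Avellaneda and Lin does not extend to this class of equations: the excess with respect to the correctors need not decay at all.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the question whether continuity of the gradient survives homogenization. We study scalar equations
\begin{equation}\label{eq:eps}
\nabla\cdot\bfa(\tfrac x\e,\nabla u)=0\qquad\mbox{in $B_1\subset\R^n$}
\end{equation}
which come from a periodic convex energy with the structure of the $p$-Dirichlet integral, in the following sense.

\begin{assumption}\label{ass}
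Let $1<p<\infty$ and $\Lambda\geq1$. The function $F:\R^n\times\R^n\to\R$ is measurable and $\Z^n$-periodic in the first variable and $C^1$ in the second. With $\bfa:=D_\zeta F$, we have $F(y,0)=0$, $\bfa(y,0)=0$ and, for all $y,\zeta_1,\zeta_2\in\R^n$,
\begin{align}
|\bfa(y,\zeta_1)-\bfa(y,\zeta_2)|&\leq\Lambda(|\zeta_1|+|\zeta_2|)^{p-2}|\zeta_1-\zeta_2|,\label{ass:cont}\\
\Lambda\,(\bfa(y,\zeta_1)-\bfa(y,\zeta_2))\cdot(\zeta_1-\zeta_2)&\geq(|\zeta_1|+|\zeta_2|)^{p-2}|\zeta_1-\zeta_2|^2.\label{ass:mon}
\end{align}
\end{assumption}

This is the variational case of \cite[Assumption 1]{KS} with $\mu=0$. Autonomous equations with this structure have $C^{1,\alpha}$ solutions, see \cite{DiB,Tol}. Let $Y=(0,1)^n$. For $\zeta\in\R^n$, the corrector $\phi_\zeta$ is the unique periodic $W^{1,p}_{\rm loc}$ solution with mean zero of $\nabla\cdot\bfa(y,\zeta+\nabla\phi_\zeta)=0$, and we set
\[
\overline F(\zeta):=\int_YF(y,\zeta+\nabla\phi_\zeta)\,\dd y,\qquad \overline\bfa(\zeta):=\int_Y\bfa(y,\zeta+\nabla\phi_\zeta)\,\dd y=D\overline F(\zeta).
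\]
The map $\overline\bfa$ is strictly monotone. As $\e\to0$, the solutions of \eqref{eq:eps} with fixed Dirichlet data converge weakly in $W^{1,p}(B_1)$ to the solution of
\begin{equation}\label{eq:hom}
\nabla\cdot\overline\bfa(\nabla\overline u)=0
\end{equation}
with the same data, see \cite{Mar,FM}.

For linear equations, Avellaneda and Lin \cite{AL} showed that solutions of \eqref{eq:eps} inherit the $C^{1,\alpha}$ regularity of \eqref{eq:hom} on scales larger than $\e$, once affine functions are replaced by corrected affine functions. In terms of the excess
\[
\Exc_\e(u;r):=\inf_{\zeta\in\R^n}\|\nabla u-\zeta-\nabla\phi_\zeta(\tfrac\cdot\e)\|_{\underline L^p(B_r)},
\]
where $\underline L^p$ denotes the volume-normalized norm, their estimate gives
\begin{equation}\label{eq:excess}
\Exc_\e(u;r)\leq Cr^\alpha\|\nabla u\|_{\underline L^p(B_1)}\qquad\mbox{for $\e\leq r\leq1$}.
\end{equation}
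For nonlinear equations with $p=2$, the associated Liouville theorem is due to Moser and Struwe \cite{MS}. Armstrong, Ferguson and Kuusi \cite{AFK1,AFK2} developed the large-scale theory to all orders, also in random media. These results use that, for $p=2$, the operator $\overline\bfa$ is again uniformly elliptic.

\smallskip

For $p\neq2$, the general theory only provides weaker versions of \eqref{ass:cont} and \eqref{ass:mon} for $\overline\bfa$. Clozeau and Gloria \cite[Section 1.2]{CG}, working with $p\geq2$, pointed out that the homogenized equation might therefore lack $C^{1,\alpha}$ regularity. Koch and Sch\"affner \cite{KS} showed that much of the theory can be recovered nevertheless. Under Assumption~\ref{ass}, they prove large-scale $L^q$ estimates for the gradient of solutions of \eqref{eq:eps} for every $q<\infty$, and Lipschitz continuity of solutions of \eqref{eq:hom} if $p\leq2$, see \cite[Theorems 5.1 and 3.1]{KS}. For non-degenerate and non-singular operators they also obtain $C^{1,\alpha}$ regularity for \eqref{eq:hom} and an excess decay for \eqref{eq:eps}, see \cite[Section 6]{KS}. This leaves the question whether these last two properties hold under Assumption~\ref{ass}. We show that in general they do not.

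\smallskip

The closest earlier result lies outside homogenization theory. In answer to a question of De Silva and Savin \cite{DS}, Mooney \cite{Moo} constructed a uniformly convex integrand on $\R^4$ with a Lipschitz minimizer that is not $C^1$. Up to normalization, we use his singular profile. His integrand has an unbounded Hessian near a torus of nonzero gradients, whereas Assumption~\ref{ass} allows a singularity only at $\zeta=0$. Our task is to show that homogenization can create such a singular set.

\subsection{Main results}

\begin{theorem}\label{thm}
Let $1<p<\frac43$ and $n\geq8$. There exist $\Lambda=\Lambda(n,p)$ and an integrand $F$ satisfying Assumption~\ref{ass} such that
\begin{equation}\label{def:ubar}
\overline u(x):=\frac{x_1^2+x_2^2-x_3^2-x_4^2}{2\sqrt{x_1^2+x_2^2+x_3^2+x_4^2}}+3x_5
\end{equation}
is a weak solution of \eqref{eq:hom} in $\R^n$, and hence a local minimizer of $\int\overline F(\nabla u)\,\dd x$.
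\end{theorem}

The function $\overline u$ is Lipschitz and one-homogeneous, and it is not differentiable on $\{x_1=\dots=x_4=0\}$. Thus both gradient continuity and the first-order Liouville property fail for the homogenized equation. Moreover, the Lipschitz estimate of \cite[Theorem 3.1]{KS} cannot be improved to any modulus of continuity for the gradient, even among homogenized operators. For the oscillating equation we obtain the following.

\begin{corollary}\label{cor}
Let $F$ and $\overline u$ be as in Theorem~\ref{thm}, and let $u_\e\in\overline u+W_0^{1,p}(B_1)$ solve \eqref{eq:eps}. Then $\sup_\e\|\nabla u_\e\|_{L^p(B_1)}<\infty$, and there exists $c>0$ such that
\[
\liminf_{\e\to0}\Exc_\e(u_\e;r)\geq c\qquad\mbox{for every $r\in(0,1]$}.
\]
In particular, \eqref{eq:excess} is false, even if $r^\alpha$ is replaced by $\omega(r)+\omega(\e/r)$ for an arbitrary modulus of continuity $\omega$.
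\end{corollary}

We describe the construction in the language of electrical networks. The flux belonging to \eqref{def:ubar} is the sum of a regular part and a multiple of $\nu^{1/3}\nabla\nu$, where $\nu(\xi)=\xi_1^2+\xi_2^2-\xi_3^2-\xi_4^2$. So we need a composite that is superconducting in the direction $\nabla\nu$ whenever the mean gradient lies on the cone $\{\nu=0\}$.

Since $p<2$, the material conducts very well where the microscopic gradient is small. In Section~\ref{sec:wires} we shield all but one component of the gradient on a small set. This produces a \emph{wire}, that is, a composite which is almost singular along a \emph{hyperplane} of mean gradients.

The main new step, in Section~\ref{sec:switch}, is to bend the hyperplane into the cone. We connect in series many layers, each containing several wires, in such a way that the mean gradient selects which wire of each layer is active. The direction of the resulting path follows $\nabla\nu$. Finally, in Section~\ref{sec:thm} we place one such composite for every dyadic range of $\nu$ in parallel. The condition $p<4/3$ makes their volumes summable.

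The tools are staircase laminates, introduced by Faraco \cite{Far}, piecewise affine realizations of laminates as in M\"uller and \v Sver\'ak \cite{MSv}, and the invariance of divergence form equations under changes of variables. We apply them to a four-parameter family of solutions simultaneously. The construction is exact, so that the result is one periodic integrand rather than a limit of periodic integrands.

\begin{remark}
Our flux is only $\frac13$-H\"older continuous as a function of $\nabla\overline u$, while $\overline\bfa$ is $(p-1)$-H\"older continuous for $p<2$ by \cite[Lemma 4.4]{KS}. Hence this example cannot work for $p>4/3$. We make no claim for $p\geq4/3$, for $n\leq7$, or for the special integrands $a(y)|\zeta|^p$. We also do not decide whether the Liouville theorem of \cite{MS} fails for the oscillating equation itself. As in the large-scale estimates of \cite{KS}, the dependence on $y$ is only required to be measurable.
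\end{remark}

\section{Notation and preliminary results}\label{sec:prelim}

From now on $1<p<\frac43$ and $n\geq8$, and we fix
\[
q:=\tfrac12(p+\tfrac43)\in(p,\tfrac43).
\]
Unless stated otherwise, constants denoted by $C$ or hidden in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $n$ and $p$. We identify $\R^4$ with the span of $e_1,\dots,e_4$ and denote the orthogonal projection onto it by $\pi$. Let $T$ be the closed unit ball of $\R^4$. For $\xi\in T$ we set
\[
\oE(\xi):=\xi+3e_5,\qquad \nu(\xi):=Q\xi\cdot\xi,\qquad\mbox{where }Q:={\rm diag}(1,1,-1,-1).
\]
Norms $\|\cdot\|_{C^1}$ refer to functions of $\xi\in T$. For $h>0$ and $t\in\R$, let
\begin{equation}\label{def:fh}
\mu_h(t):=(h^2+t^2)^{\frac{q-2}2},\qquad f_h(t):=\int_0^t\mu_h(s)\,\dd s.
\end{equation}
We recall from \cite[Lemma 2.1]{AF} that, for $a\geq0$ and $E,\tilde E\in\R^n$,
\begin{equation}\label{eq:segment}
\int_0^1(a+|E+s(\tilde E-E)|)^{p-2}\,\dd s\sim(a+|E|+|\tilde E|)^{p-2}.
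\end{equation}

\subsection{Admissible sets}

A set $\mathcal G\subset\R^n\times\R^n$ is called \emph{$\Lambda$-admissible} if there is a real function $W$ on $\mathcal G\cup\{(0,0)\}$ such that any two points $(E,J)$, $(\tilde E,\tilde J)$ of $\mathcal G\cup\{(0,0)\}$, with corresponding values $W,\tilde W$, satisfy
\begin{equation}\label{def:adm}
|J-\tilde J|\leq\Lambda m|E-\tilde E|,\qquad \Lambda\big(W-\tilde W-\tilde J\cdot(E-\tilde E)\big)\geq m|E-\tilde E|^2.
\end{equation}
Here $m:=(|E|+|\tilde E|)^{p-2}$, and both right-hand sides are read as zero if $E=\tilde E=0$. The next lemma, proved in Appendix~\ref{sec:app}, allows us to prescribe gradients and fluxes first and to find the integrand afterwards.

\begin{lemma}\label{L:ext}
For every $\Lambda$-admissible set $\mathcal G$ there is an autonomous integrand $\Phi$ satisfying Assumption~\ref{ass}, with a constant depending only on $\Lambda$, $n$ and $p$, such that $D\Phi(E)=J$ for all $(E,J)\in\mathcal G$.
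\end{lemma}

\subsection{Realizable families}

A \emph{family} is a map $Z=(E,J)\in C^1(T;\R^n\times\R^n)$. We call it $\Lambda$-admissible if its range is $\Lambda$-admissible and $|E|\leq\Lambda$. We call it \emph{$\Lambda$-realizable} if every bounded open set $\Omega\subset\R^n$ is, up to a null set, the union of countably many disjoint open sets $\Omega_k$ carrying $\Lambda$-admissible families $(E^k,J^k)$ such that, for every $\xi\in T$,
\begin{equation}\label{def:real}
\sum_k\mathbf 1_{\Omega_k}\big(E^k(\xi)-E(\xi)\big)\in\nabla W^{1,p}_0(\Omega),\qquad \nabla\cdot\sum_k\mathbf 1_{\Omega_k}\big(J^k(\xi)-J(\xi)\big)=0\quad\mbox{in $\R^n$}.
\end{equation}
The partition does not depend on $\xi$. The fields are bounded, since \eqref{def:adm} gives $|J^k|\leq\Lambda^p$. The second condition in \eqref{def:real} implies that the mean flux over $\Omega$ is $J(\xi)$.

By scaling and Vitali's covering theorem, it suffices to verify the definition for one open convex polytope $\Omega$. Moreover, realizations can be nested. If \eqref{def:real} holds with finitely many families $(E^k,J^k)$ that are $\Lambda$-realizable, then realizing each of them in $\Omega_k$ gives a realization of $Z$ in $\Omega$.

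Matrices $A$ with $\det A>0$ act on families by
\[
A\cdot(E,J):=\big(A^{-T}E,\ (\det A)^{-1}AJ\big),
\]
which is how gradients and divergence-free fields transform under $x=Az$. We denote by $\cR_\Lambda$ the set of families $(E,J)$ with $E\cdot e_8=J\cdot e_8=0$ for which there exists $\delta>0$ such that
\[
A\cdot(E,J+\gamma e_8)\ \mbox{ is $\Lambda$-realizable whenever $|A-I|<\delta$ and $\gamma\in C^1(T)$, $\|\gamma\|_{C^1}<\delta$.}
\]
No uniformity of $\delta$ will be needed.

\begin{lemma}\label{L:leaf}
Let $(E,J)$ be a $\Lambda$-admissible family with $E\cdot e_8=J\cdot e_8=0$. Suppose that, for some $c>0$, we have $|E(\xi)|\geq c$ and $|E(\xi)-E(\tilde\xi)|\geq c|\xi-\tilde\xi|$ on $T$. Then $(E,J)\in\cR_{2\Lambda}$.
\end{lemma}

\begin{proof}
Adding $\gamma e_8$ to $J$ does not affect the second inequality in \eqref{def:adm}, because $E\cdot e_8=0$. By the two lower bounds, it changes the constant in the first inequality by an arbitrarily small amount if $\|\gamma\|_{C^1}$ is small. Applying $A$ and replacing $W$ by $W/\det A$ changes the constants by a factor that tends to $1$ as $A\to I$. Hence the perturbed families are $2\Lambda$-admissible, and therefore $2\Lambda$-realizable.
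\end{proof}

The set $\cR_\Lambda$ is stable under two kinds of lamination. The usual way of cutting off a laminate would destroy the existence of a potential $W$. We avoid this by using the direction $e_8$ and a change of variables.

\begin{lemma}\label{L:lam}
Let $Z^\pm=(E^\pm,J^\pm)\in\cR_\Lambda$ and $Z=(E,J):=\vartheta Z^++(1-\vartheta)Z^-$. Then $Z\in\cR_\Lambda$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\vartheta=\frac12$ and $E^+=E^-$.
\item[(ii)] $\vartheta\in(\frac12,1)$, and there is a unit vector $v\perp e_8$ such that $J^+\cdot v=J\cdot v$ and $E^+$ is obtained from $E$ by dividing its $v$-component by $2\vartheta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v:=0$ in case (i). In both cases let $\kappa:=2\vartheta-1$ and $A_\pm:=I\pm\kappa v\otimes v$, and let $\Delta$ be the component of $(1+\kappa)J^+-J$ orthogonal to $v$. The assumptions mean that
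\[
Z^\pm=A_\pm\cdot(E,J\pm\Delta),\qquad \Delta\cdot v=\Delta\cdot e_8=0.
\]
In this proof constants may depend on $\kappa$ and $\Delta$. For small $\delta>0$ consider
\[
\phi(z):=\Big(\delta^2\Big(1-\sum_{i\neq8}|z_i|\Big)-|v\cdot z+\delta z_8|\Big)_+.
\]
The set $D:=\{\phi>0\}$ is a bounded convex polytope. On $D$, the gradient of $\phi$ takes finitely many values, and with $\varsigma:=-\sgn(v\cdot z+\delta z_8)$ we have
\[
\partial_8\phi=\delta\varsigma,\qquad\nabla\phi=\varsigma(v+\delta e_8)+O(\delta^2).
\]
Let $|A-I|<\delta$ and $\|\gamma\|_{C^1}<\delta$. For each $\xi$, the field
\[
\hat J(z):=J+\gamma e_8+\delta^{-1}\big(\partial_8\phi(z)\,\Delta-(\Delta\cdot\nabla\phi(z))\,e_8\big)
\]
is divergence-free in $\R^n$. On each piece of $D$ it equals $J+\varsigma\Delta+\hat\gamma e_8$, where $\|\hat\gamma\|_{C^1}\lesssim\delta$.

Since $\kappa|v\cdot\nabla\phi|<1$ for small $\delta$, the map $\Theta(z):=A(z+\kappa\phi(z)v)$ is a piecewise affine bi-Lipschitz homeomorphism of $\R^n$. It agrees with $A$ outside $D$. Consider the gradient of $x\mapsto E\cdot\Theta^{-1}(x)$ and the divergence-free field $(D\Theta\,\hat J/\det D\Theta)\circ\Theta^{-1}$. Outside $AD$ this pair equals $A\cdot(E,J+\gamma e_8)$, and the potential equals $E\cdot A^{-1}x$. So \eqref{def:real} holds in $\Omega=AD$.

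On each piece of $D$ we have $D\Theta=A'A_\varsigma$ with $|A'-I|\lesssim\delta$. As $A_\varsigma e_8=e_8$, the family on the image of this piece is
\[
A'\cdot\big(E^\varsigma,\ J^\varsigma+(\det A_\varsigma)^{-1}\hat\gamma e_8\big).
\]
For small $\delta$ it is $\Lambda$-realizable, because $Z^\pm\in\cR_\Lambda$. By nesting, so is $A\cdot(E,J+\gamma e_8)$.
\end{proof}

\section{The singular solution and proof of Theorem~\ref{thm}}\label{sec:thm}

Theorem~\ref{thm} follows from two statements. The first one provides a laminate in direction $e_6$ whose mean flux is almost singular along the cone $\{\nu=0\}$, down to a scale $h$. Its constants do not depend on $h$.

\begin{proposition}\label{P:layers}
There exist $\epsilon,h_*\in(0,1)$ and $K,\Lambda\geq1$, depending only on $n$ and $p$, with the following property. Let $0<h\leq h_*$, and let $j\in C^\infty(\R)$ satisfy
\begin{equation}\label{ass:j}
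j(0)=0,\qquad\tfrac\epsilon4\mu_h\leq j'\leq\epsilon\mu_h.
\end{equation}
Then there are finitely many weights $t_\alpha>0$ with $\sum_\alpha t_\alpha=1$, functions $\psi_\alpha\in C^1(T)$ and maps $J_\alpha\in C^1(T;\R^n)$ such that
\begin{enumerate}
\item[(a)] $\|\psi_\alpha\|_{C^1}\leq K$ and $\sum_\alpha t_\alpha\psi_\alpha=0$;
\item[(b)] $J_\alpha\cdot e_6=j(\nu)$ and $J_\alpha\cdot e_7=0$;
\item[(c)] $(\oE+\psi_\alpha e_6+\eta e_7,J_\alpha)\in\cR_\Lambda$ for every $\eta\in C^1(T)$ with $\|\eta\|_{C^1}\leq2K$;
\item[(d)] $\sum_\alpha t_\alpha\,\pi J_\alpha=\frac2{25}j(\nu)Q\xi+\nabla\varrho$ for a function $\varrho$ with $\|\varrho\|_{C^2}\lesssim1$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{P:layers} in Section~\ref{sec:switch}. The second statement splits a flux for the profile \eqref{def:ubar} into a regular and a singular part. For $x\in\R^4\setminus\{0\}$, write $\hat x=x/|x|$ and $P=\frac12Q\hat x\cdot\hat x\in[-\frac12,\frac12]$, and set
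\begin{equation}\label{def:sigma}
\xi(x):=\nabla(|x|P)=Q\hat x-P\hat x,\qquad \sigma(x):=\big(1-\tfrac35P^2\big)Q\hat x+\big(\tfrac{16}{15}P-2P^3\big)\hat x.
\end{equation}
Then $|\xi(x)|^2=1-3P^2$ and $\nu(\xi(x))=2P^3$. We denote by $\Sigma\subset T$ the range of $\xi(\cdot)$. Note that $\nabla\overline u(x)=\oE(\xi(\pi x))$.

Since $q<\frac43$, the integral $\int_0^\infty h^{1/3-q}f_h(t)\,\dd h$ converges. By scaling, it is a positive multiple of $t^{1/3}$. We define $c_0>0$ and, for $h_0\in(0,1)$, the function $\oj$ by
\begin{equation}\label{def:jbar}
c_0\int_0^\infty h^{\frac13-q}f_h(t)\,\dd h=\tfrac{31}{15}\big(\tfrac t2\big)^{\frac13},\qquad \oj(t):=c_0\int_0^{h_0}h^{\frac13-q}f_h(t)\,\dd h.
\end{equation}

\begin{lemma}\label{L:macro}
The field $\sigma$ is divergence-free in $\R^4$. For every sufficiently small $h_0$, there are a Lipschitz map $b:\Sigma\to\R^4$ and a bounded function $W:\Sigma\to\R$ such that
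\begin{gather}
\sigma(x)=b(\xi)+\oj(\nu(\xi))\,Q\xi\qquad\mbox{for $\xi=\xi(x)$},\label{eq:split}\\
W(\xi)-W(\tilde\xi)-b(\tilde\xi)\cdot(\xi-\tilde\xi)\geq\tfrac1{100}|\xi-\tilde\xi|^2\qquad\mbox{for all $\xi,\tilde\xi\in\Sigma$}.\label{eq:bregman}
\end{gather}
\end{lemma}

Before proving the lemma, we deduce the main results.

\begin{proof}[Proof of Theorem~\ref{thm}]
We cut $Y$ into slabs orthogonal to $e_7$. In them we prescribe the fields $\oE(\xi)+\nabla\phi_{\oE(\xi)}$ and their fluxes, for all $\xi\in\Sigma$ at once.

\step1 Choice of the slabs. For $i\geq1$ put $h_i:=2^{-i}h_0$ and
\[
j_i:=\epsilon\int_1^2\lambda^{\frac13-q}f_{\lambda h_i}\,\dd\lambda,\qquad\theta_i:=\frac{25c_0}{2\epsilon}h_i^{\frac43-q}.
\]
For $\lambda\in[1,2]$, both $\lambda^{1/3-q}$ and $\mu_{\lambda h}/\mu_h$ lie in $[\frac12,1]$. Hence $j_i$ satisfies \eqref{ass:j} with $h=h_i$. Moreover,
\begin{equation}\label{eq:sumj}
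\sum_{i\geq1}\tfrac2{25}\theta_ij_i=\oj,\qquad\sum_{i\geq1}\theta_i\lesssim h_0^{\frac43-q}.
\end{equation}
For $h_0\leq h_*$, let $\varrho_i$ be the function given by Proposition~\ref{P:layers}(d) for $j_i$, and set $\varrho:=\sum_i\theta_i\varrho_i$. We fix $h_0=h_0(n,p)$ so small that Lemma~\ref{L:macro} applies, $\theta_0:=1-\sum_{i\geq1}\theta_i\geq\frac12$, and $|D^2\varrho|\leq\frac1{100}$ on $T$. Choose disjoint intervals $I_i\subset(0,1)$ of length $\theta_i$, $i\geq0$, and let $S_i:=\{y\in Y:y_7\in I_i\}$.

\step2 The slabs $S_i$, $i\geq1$. Let $t_\alpha,\psi_\alpha,J_\alpha$ be given by Proposition~\ref{P:layers} for $j_i$. Split $(0,1)$ into intervals of length $t_\alpha$. Let $\Xi:[0,1]\to C^1(T)$ be the piecewise affine map with $\Xi(0)=0$ and slope $\psi_\alpha$ on the $\alpha$-th interval. By (a), $\Xi(1)=0$. On the triangle $\{0<y_6<1-|y_7|\}$ consider
\[
\phi(y_6,y_7):=(1-|y_7|)\,\Xi\Big(\frac{y_6}{1-|y_7|}\Big).
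\]
This function is piecewise affine and vanishes on the boundary of the triangle. We have $\partial_6\phi=\psi_\alpha$ on a proportion $t_\alpha$ of the triangle. On each piece, $\partial_7\phi=\pm(\Xi(s)-s\psi_\alpha)$ for any $s$ in the $\alpha$-th interval, so $\|\partial_7\phi\|_{C^1}\leq2K$.

We exhaust the rectangle $(0,1)\times I_i$ by disjoint homothetic copies of the triangle, rescale $\phi$ accordingly, and extend it constantly in the other variables. On the pieces where $\partial_6\phi=\psi_\alpha$ we assign the family $(\oE+\nabla\phi,J_\alpha)$. The resulting flux depends only on $(y_6,y_7)$. By (b), its $e_6$-component is constant in $S_i$ and its $e_7$-component vanishes. Hence its extension by zero to $Y$ is divergence-free as a periodic field.

By (c), each of these families is $\Lambda$-realizable, and we replace it by a realization in the corresponding piece. This changes the gradient by the gradient of a function with zero boundary values, and it preserves the divergence constraint and the mean flux.

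\step3 The slab $S_0$. Here we use the constant fields $\oE(\xi)$ and
\[
J_0(\xi):=\theta_0^{-1}\big(b(\xi)-\nabla\varrho(\xi)\big)+M_0e_5,\qquad\xi\in\Sigma.
\]
We claim that $\{(\oE(\xi),J_0(\xi)):\xi\in\Sigma\}$ is admissible for $M_0$ large. Take $W_0:=\theta_0^{-1}(W-\varrho)+\frac32M_0$, and the value $0$ at the origin. Note that $3\leq|\oE|\leq4$. For two points of $\Sigma$, \eqref{def:adm} follows from Lemma~\ref{L:macro} and the bound on $D^2\varrho$. For pairs involving the origin it follows from $W_0\geq1$ and $J_0\cdot\oE-W_0\geq1$, which hold for $M_0$ large.

\step4 Conclusion. Up to a null set, $Y$ is now a countable disjoint union of open sets, each carrying a set that is admissible with a constant depending only on $n$ and $p$. On each of them we define $F(y,\cdot)$ by Lemma~\ref{L:ext}. On the null set we take $|\cdot|^p/p$, and we extend periodically. Then $F$ satisfies Assumption~\ref{ass}.

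Fix $\xi\in\Sigma$. The fields constructed above are uniformly bounded, so the contributions of the slabs can be summed. We obtain a periodic $\phi\in W^{1,p}_{\rm loc}(\R^n)$ such that $\bfa(y,\oE(\xi)+\nabla\phi)$ is the prescribed divergence-free flux. Thus $\phi$ is the corrector, up to a constant. By (d) and \eqref{eq:sumj},
\[
\pi\,\overline\bfa(\oE(\xi))=b(\xi)-\nabla\varrho(\xi)+\sum_{i\geq1}\theta_i\Big(\tfrac2{25}j_i(\nu)Q\xi+\nabla\varrho_i(\xi)\Big)=b(\xi)+\oj(\nu)Q\xi.
\]
So $\overline\bfa(\nabla\overline u)$ is a bounded field depending only on $\pi x$, and by \eqref{eq:split} its first four components are $\sigma(\pi x)$. It is divergence-free by Lemma~\ref{L:macro}. Minimality follows from the convexity of $\overline F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Testing \eqref{eq:eps} with $u_\e-\overline u$ gives the energy bound. By homogenization and Theorem~\ref{thm}, $u_\e\rightharpoonup\overline u$ in $W^{1,p}(B_1)$. Fix $r$, and let $\zeta_\e$ attain the infimum in $\Exc_\e(u_\e;r)$ up to an error $\e$. Jensen's inequality on the cells contained in $B_r$ gives
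\[
|\zeta_\e|\lesssim\|\zeta_\e+\nabla\phi_{\zeta_\e}(\tfrac\cdot\e)\|_{\underline L^p(B_r)}\qquad\mbox{for small $\e$},
\]
so $\zeta_\e$ is bounded. Since $\|\phi_\zeta\|_{W^{1,p}(Y)}\lesssim|\zeta|$, we have $\nabla\phi_{\zeta_\e}(\frac\cdot\e)\rightharpoonup0$ in $L^p(B_r)$. Weak lower semicontinuity along subsequences yields
\[
\liminf_{\e\to0}\Exc_\e(u_\e;r)\geq\inf_{\zeta\in\R^n}\|\nabla\overline u-\zeta\|_{\underline L^p(B_r)}.
\]
The right-hand side is positive and independent of $r$, because $\nabla\overline u$ is zero-homogeneous and not constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:macro}]
Write $\sigma=A_1(P)Q\hat x+A_2(P)\hat x$, with $A_1,A_2$ as in \eqref{def:sigma}. From $|x|\nabla P=Q\hat x-2P\hat x$ we get
\[
|x|\,\nabla\cdot\sigma=(1-4P^2)A_1'-2PA_1+3A_2=0\qquad\mbox{for $x\neq0$}.
\]
As $\sigma$ is bounded, it is divergence-free across the origin. For the moment we regard $b:=\sigma-\oj(\nu)Q\xi$ as a function of $\hat x=(x',x'')\in\mathbb S^3\subset\R^2\times\R^2$.

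\step1 Reduction to one variable. Let $\omega_1:=x'/|x'|$ and $\omega_2:=-x''/|x''|$, with an arbitrary choice of unit vector if $x'=0$ or $x''=0$. Put $B(P):=\oj(2P^3)$. Then $\xi=(\rho_1\omega_1,\rho_2\omega_2)$ and $b=(b_1\omega_1,b_2\omega_2)$, where
\begin{equation}\label{eq:rhob}
\begin{aligned}
\rho_1&=(1-P)|x'|,&b_1&=(A_1+A_2)|x'|-B\rho_1,\\
\rho_2&=(1+P)|x''|,&b_2&=(A_1-A_2)|x''|+B\rho_2.
\end{aligned}
\end{equation}
Set $z_\pm:=|x'|\pm|x''|$, $\rho_\pm:=\rho_1\pm\rho_2$ and $b_\pm:=b_1\pm b_2$. We use $z:=z_-\in[-1,1]$ as the variable, so that $z_+=\sqrt{2-z^2}$ and $P=\frac12zz_+$. A direct computation gives
\begin{equation}\label{eq:pm}
\rho_\pm=\tfrac12z_\pm^3,\qquad b_\pm=G(z_\pm)-B\rho_\mp,
\end{equation}
where $G(s):=s\,(\frac{31}{15}-\frac{11}3w+\frac{23}5w^2-2w^3)$ with $w=s^2/2$. For $|s|\leq\sqrt2$,
\begin{equation}\label{eq:Gprime}
G'(s)=\tfrac{31}{15}-11w+23w^2-14w^3=\tfrac1{15}+(1-w)(2-9w+14w^2)\geq\tfrac1{15}.
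\end{equation}
By \eqref{def:jbar} and scaling, $B'(P)=\frac{31}{15}\kappa(P)$, where
\[
\kappa(P):=\frac{\int_0^{h_0/|2P^3|}h^{\frac13-q}(1+h^2)^{\frac{q-2}2}\,\dd h}{\int_0^\infty h^{\frac13-q}(1+h^2)^{\frac{q-2}2}\,\dd h}\in(0,1].
\]
Since $|P|\sim|z|$, we have
\begin{equation}\label{eq:kappa}
1-\kappa\sim\min\{1,z^2h_0^{-2/3}\}.
\end{equation}
As $h_0\to0$, the function $\kappa$ tends to $0$ uniformly away from $z=0$, and $B$ tends to $0$ uniformly.

\step2 We claim that, for small $h_0$, the quantity $b_\pm$ is a Lipschitz function of $\rho_\pm$ and
\begin{equation}\label{eq:slopes}
\frac{\dd b_\pm}{\dd\rho_\pm}\geq\frac1{50},\qquad\tfrac1{10}\rho_l\leq b_l\leq5\rho_l\quad(l=1,2).
\end{equation}
The second assertion follows from \eqref{eq:rhob}, since $\frac3{10}\leq A_1\pm A_2\leq2$ and $B$ is small. For the first one, we use
\[
\frac{\dd\rho_-}{\dd z}=\tfrac32z^2,\qquad\frac{\dd\rho_+}{\dd z}=-\tfrac32zz_+,\qquad\frac{\dd P}{\dd z}=\frac{1-z^2}{z_+}.
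\]
The product $B\rho_-$ is even in $z$, and hence a function of $\rho_+$. Its derivative with respect to $\rho_+$ is $O(\kappa z^2+|B|)$, which tends to zero uniformly as $h_0\to0$. By \eqref{eq:Gprime}, $G(z_+)$ is a Lipschitz function of $\rho_+$ with slope at least $\frac1{45}$. This proves the claim for $b_+$. Next,
\[
\frac{\dd b_-}{\dd z}=G'(z)-\tfrac{31}{15}\kappa\,(1-z^2)(1-\tfrac12z^2)+\tfrac32Bzz_+.
\]
By \eqref{eq:kappa} and $|B|\lesssim|z|$, this is at most $C(h_0)z^2$. Since $Bz\geq0$, \eqref{eq:Gprime} gives
\[
\frac{\dd b_-}{\dd z}\geq\max\Big\{\tfrac{31}{15}(1-\kappa)-\tfrac{11}2z^2,\ \tfrac1{15}-\tfrac{31}{15}\kappa\Big\}.
\]
By \eqref{eq:kappa}, there is $z_0>0$ such that the first expression is at least $z^2$ for $|z|\leq z_0$ and all small $h_0$. For $|z|\geq z_0$, the second expression is at least $\frac1{30}$ if $h_0$ is small. Hence $\dd b_-/\dd z\geq z^2/30$, and \eqref{eq:slopes} follows.

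\step3 Conclusion. For two points of $\mathbb S^3$, put $\gamma_l:=1-\omega_l\cdot\tilde\omega_l\geq0$. Then
\[
|\xi-\tilde\xi|^2=\tfrac12\sum_\pm(\rho_\pm-\tilde\rho_\pm)^2+2\sum_{l=1}^2\rho_l\tilde\rho_l\gamma_l,
\]
and the analogous formula holds for $|b-\tilde b|^2$. By Step~2, $b$ is therefore a Lipschitz function of $\xi$. Let $\Gamma_\pm$ be primitives of $b_\pm$ with respect to $\rho_\pm$, and set $W:=\frac12(\Gamma_+(\rho_+)+\Gamma_-(\rho_-))$. Then
\[
W-\tilde W-\tilde b\cdot(\xi-\tilde\xi)=\tfrac12\sum_\pm\big(\Gamma_\pm(\rho_\pm)-\Gamma_\pm(\tilde\rho_\pm)-\tilde b_\pm(\rho_\pm-\tilde\rho_\pm)\big)+\sum_{l=1}^2\tilde b_l\rho_l\gamma_l,
\]
and \eqref{eq:slopes} implies \eqref{eq:bregman}.
\end{proof}

\section{Wires}\label{sec:wires}

In this section we realize fluxes that are almost singular along hyperplanes. We call $f\in C^1(\R)$ an \emph{$(h,K)$-law} if $f(0)=0$ and $K^{-1}\mu_h\leq f'\leq K\mu_h$. For a family $(E,b)$, we say that $b\cdot\dd E$ is \emph{exact} if there is $W\in C^1(T)$ with $\partial_lW=b\cdot\partial_lE$ for $l=1,\dots,4$.

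\begin{proposition}\label{P:wires}
For every $K\geq1$ there exist $M,\Lambda\geq1$, depending only on $K$, $n$ and $p$, with the following property. Let $h\in(0,1]$ and $1\leq k_0\leq4$, and suppose that
\begin{enumerate}
\item[(i)] $E=\oE+\psi e_6+\eta e_7$ with $\|\psi\|_{C^1},\|\eta\|_{C^1}\leq K$;
\item[(ii)] $b\in C^1(T;\R^n)$ satisfies $\|b\|_{C^1}\leq K$ and $b\cdot e_8=0$, and $b\cdot\dd E$ is exact;
\item[(iii)] for $1\leq k\leq k_0$, the function $f^{(k)}$ is an $(h,K)$-law, and the vector $\ell_k\perp e_8$ satisfies $1\leq|\ell_k|\leq K$ and $\dist(E(\xi),\R\ell_k)\geq1$ for all $\xi\in T$.
\end{enumerate}
Then
\[
\Big(E,\ \sum_{k=1}^{k_0}f^{(k)}(\ell_k\cdot E)\,\ell_k+b+M\oE\Big)\in\cR_\Lambda.
\]
\end{proposition}

\begin{proof}
In this proof constants may also depend on $K$, but never on $h$. Steps 1--3 treat a single wire. Given $\ell$ as in (iii) and an $(h,16K)$-law $f$, we show that
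\begin{equation}\label{eq:onewire}
(E,\ f(\ell\cdot E)\ell+\beta)\in\cR_\Lambda\quad\mbox{for some $\beta\perp e_8$ with $\|\beta\|_{C^1}\lesssim1$ and $\beta\cdot\dd E$ exact.}
\end{equation}
After rescaling $f$ we may assume $|\ell|=1$. Let $N:=n-2$, and let $v_1,\dots,v_N$ be an orthonormal basis of $\{\ell,e_8\}^\perp$. Write $t:=\ell\cdot E$ and $z_j:=v_j\cdot E$. Then $|t|\leq C_0$ and $1\leq|z|\leq C_0$ on $T$, for some $C_0\lesssim1$.

\step1 Decomposition of $f$ into scales. By the intermediate value theorem, there is $\vartheta\in(\frac12,1)$ with $\vartheta^N=(2\vartheta)^{p-q}$. Put
\[
\tau:=\frac1{2\vartheta}\in(\tfrac12,1),\qquad\theta:=\vartheta^N=\tau^{q-p},\qquad m_i(t):=(\tau^{2i}+t^2)^{\frac{p-2}2}.
\]
Choose the integer $I\geq0$ with $\tau^{I+1}<h\leq\tau^I$. Set $w_i:=(1-\theta)\theta^i$ for $0\leq i<I$, and $w_I:=\theta^I$. Then
\[
w_im_i(t)\sim\begin{cases}\tau^{i(q-2)}&\mbox{if $\tau^i\geq|t|$},\\ \tau^{i(q-p)}|t|^{p-2}&\mbox{if $\tau^i\leq|t|$}.\end{cases}
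\]
As $p<q<2$, summing the two geometric series gives $\sum_{i=0}^Iw_im_i\sim\mu_h$ on $[-C_0,C_0]$. Hence the functions
\[
\varphi_i(t):=\int_0^t\frac{f'\,m_i}{\sum_{k=0}^Iw_km_k}\,\dd s
\]
satisfy
\begin{equation}\label{eq:phii}
f=\sum_{i=0}^Iw_i\varphi_i,\qquad\varphi_i'\sim m_i\quad\mbox{on $[-C_0,C_0]$}.
\end{equation}
For a small $\delta>0$, fixed in Step~3, let $g_i:=\delta\tau^im_i$. Since $1\leq m_{i+1}/m_i\leq\tau^{p-2}$, we have $\tau g_i\leq g_{i+1}\leq g_i$.

\step2 The staircase. Given a function $\varphi$, numbers $c_j>0$ and functions $\gamma_j$, $1\leq j\leq N$, we denote by $[\varphi,c,\gamma]$ the family
\[
\bigg(t\ell+\sum_jc_jz_jv_j,\ \ \Big(\varphi(t)+\frac12\sum_jc_j\gamma_j'(t)z_j^2\Big)\ell+\sum_j\gamma_j(t)z_jv_j\bigg).
\]
In the coordinates given by $\ell,v_1,\dots,v_N$, it consists of the points $(t,y)$ with $y_j=c_jz_j$, together with the gradient at these points of
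\begin{equation}\label{def:Phi}
\Phi(t,y):=\int_0^t\varphi\,\dd s+\sum_j\frac{\gamma_j(t)}{2c_j}y_j^2.
\end{equation}
For $0\leq i<I$ and $0\leq k\leq N$, and for $(i,k)=(I,0)$, let $Z_{i,k}:=[\varphi_{i,k},c,\gamma]$ with
\[
c_j=\begin{cases}\tau^{i+1}&\mbox{if $j\leq k$},\\ \tau^i&\mbox{if $j>k$},\end{cases}\qquad\gamma_j=\begin{cases}g_i&\mbox{if $k=0$ or $j=k=1$},\\ g_{i+1}&\mbox{otherwise}.\end{cases}
\]
The functions $\varphi_{i,k}$ are determined recursively by
\[
\varphi_{0,0}=f,\qquad\varphi_{i,k-1}=\vartheta\varphi_{i,k}+(1-\vartheta)\varphi_i,\qquad\varphi_{i+1,0}=\varphi_{i,N}.
\]
Then $Z_{i,N}=Z_{i+1,0}$, and \eqref{eq:phii} gives $\varphi_{I,0}=\varphi_I$. For $1\leq k\leq N$, define $L_{i,k}$ by
\[
Z_{i,k-1}=\vartheta Z_{i,k}+(1-\vartheta)L_{i,k}.
\]
In passing from $Z_{i,k-1}$ to $Z_{i,k}$, the number $c_k$ is divided by $2\vartheta$, while $\gamma_k$ and all other $c_j$ remain unchanged. So this splitting is of the type in Lemma~\ref{L:lam}(ii), with $v=v_k$. Since for each $j$ at most one of $c_j$ and $\gamma_j$ changes, we also see that $L_{i,k}=[\varphi_i,c,\gamma]$ with
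\begin{equation}\label{eq:leafform}
c_j\sim\tau^i,\qquad\gamma_j\in\Big\{g_i,\ g_{i+1},\ \frac{g_i-\vartheta g_{i+1}}{1-\vartheta}\Big\}.
\end{equation}
The last family $Z_{I,0}$ has the same form, with $i=I$.

\step3 We claim that every family $[\varphi_i,c,\gamma]$ satisfying \eqref{eq:leafform} belongs to $\cR_\Lambda$, with $\Lambda\lesssim1$. By \eqref{eq:leafform},
\[
\gamma_j\sim\delta\tau^im_i,\qquad|\gamma_j'|\lesssim\delta m_i,\qquad|\gamma_j''|\lesssim\delta\tau^{-i}m_i,
\]
with constants independent of $\delta$. Consider the convex set $U:=\{(t,y):|t|\leq C_0,\ \sum_j(y_j/c_j)^2\leq C_0^2\}$. On $U$, the function \eqref{def:Phi} satisfies
\[
\partial_t^2\Phi=\varphi_i'+O(\delta m_i),\qquad\partial_t\partial_{y_j}\Phi=O(\delta m_i),\qquad\partial_{y_j}^2\Phi\sim\delta m_i,
\]
and the remaining second derivatives vanish. In view of \eqref{eq:phii}, we can fix $\delta=\delta(K,n,p)$ so small that all eigenvalues of $D^2\Phi$ on $U$ are comparable to
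\[
m_i(t)\sim(\tau^i+|(t,y)|)^{p-2}.
\]
The set $U$ contains the origin, where $D\Phi=0$, and all points $(t,y)$ of the family. The latter satisfy $\tau^i\lesssim|(t,y)|\lesssim1$, because $|z|\geq1$. Taylor's formula and \eqref{eq:segment} now give \eqref{def:adm} with $W=\Phi$ and a constant $\lesssim1$. The map $\xi\mapsto(t,y)$ is bi-Lipschitz, since $\pi E=\xi$. So the claim follows from Lemma~\ref{L:leaf}.

Applying Lemma~\ref{L:lam}(ii) finitely many times, starting from $Z_{I,0}$, we obtain $Z_{0,0}\in\cR_\Lambda$. This is \eqref{eq:onewire}, with $\beta$ the gradient of $\frac12g_0(t)|z|^2$.

\step4 Conclusion. By \eqref{eq:onewire}, there are $\beta_k$ such that $J_k:=2^kf^{(k)}(\ell_k\cdot E)\ell_k+\beta_k$ satisfies $(E,J_k)\in\cR_\Lambda$. Put
\[
\tilde b:=b-\sum_k2^{-k}\beta_k,\qquad J_0:=2^{k_0}(\tilde b+M\oE).
\]
Then $\|\tilde b\|_{C^1}\lesssim1$, and $\tilde b\cdot\dd E=\dd V$ for a function $V$ with $|V|\lesssim1$. Integration along segments in $T$ gives
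\[
|V(\xi)-V(\tilde\xi)-\tilde b(\tilde\xi)\cdot(E(\xi)-E(\tilde\xi))|\lesssim|\xi-\tilde\xi|^2.
\]
We also have $3\leq|E|\lesssim1$, $\oE\cdot E=|\oE|^2\geq9$ and $|E(\xi)-E(\tilde\xi)|\sim|\xi-\tilde\xi|$. Hence, for $M=M(K,n,p)$ large, $(E,J_0)$ is admissible with $W=2^{k_0}(V+\frac M2|\oE|^2)$ and the value $0$ at the origin. By Lemma~\ref{L:leaf} it lies in $\cR_\Lambda$, after enlarging $\Lambda$. The flux in the statement equals $\sum_{k=1}^{k_0}2^{-k}J_k+2^{-k_0}J_0$, so the proposition follows from $k_0$ applications of Lemma~\ref{L:lam}(i).
\end{proof}

\section{Switching layers and proof of Proposition~\ref{P:layers}}\label{sec:switch}

We now combine flat wires into a curved one. The construction rests on the identity
\[
\int_{-3}^3|a-r|\,\dd r=9+a^2\qquad\mbox{for $|a|\leq3$}.
\]
It writes the quadratic form $\nu$ as a signed superposition of piecewise affine functions. Each of these is produced by one layer, in which a different wire is active on either side of the kink.

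\begin{proof}[Proof of Proposition~\ref{P:layers}]
We write $f:=f_h$. In Steps 1 and 2, the constants do not depend on $\epsilon\in(0,1)$.

\step1 The energy of a layer. Let $\chi_1$ be smooth and nondecreasing, with $\chi_1=0$ on $(-\infty,0]$ and $\chi_1=1$ on $[1,\infty)$. Set
\[
g(t):=f(t)+\chi_1(t/h)f(2t).
\]
Both $f$ and $g$ are smooth $(h,C)$-laws. Let $\mathsf F$ and $\mathsf G$ be their primitives vanishing at $0$, and consider the energy of four wires
\[
\cW_0(s,\psi):=\mathsf F(\psi+s)+\mathsf F(\psi-s)+\mathsf G(\psi+3s)+\mathsf G(\psi-3s)=:\mathsf F(\psi+|s|)+\cO(s,\psi).
\]
The function $\cO$ is convex in $\psi$. The law $g$ is chosen so that the three wires in $\cO$ carry almost no net current when the fourth one has zero voltage. Indeed, as $f$ is odd,
\begin{equation}\label{eq:balance}
\partial_\psi\cO(s,-|s|)=f(-2|s|)+g(2|s|)+g(-4|s|)=-\big(1-\chi_1(\tfrac{2|s|}h)\big)f(4|s|)=O(h^{q-1}).
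\end{equation}
Let $\chi:\R\to[0,1]$ be smooth and even, with $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $(-2,2)$. Define
\[
\cW:=\cW_0-(1-\chi(s))\cO=\mathsf F(\psi+|s|)+\chi(s)\cO.
\]
This function is smooth and even in $s$, and $\partial_\psi^2\cW\geq\mu_h(\psi+|s|)$. Hence $\partial_\psi\cW(s,\cdot)$ is a diffeomorphism of $\R$. We denote its inverse by $\Psi(s,\cdot)$. Then $\Psi=\Psi(s,k)$ is smooth and even in $s$, and
\begin{equation}\label{eq:far}
\Psi(s,k)=f^{-1}(k)-|s|,\qquad\partial_s\cW(s,\Psi(s,k))=k\sgn s\qquad\mbox{for $|s|\geq2$}.
\end{equation}

\step2 Estimates for $\Psi$. Let $t\in\R$, $k=\pm j(t)$ and $e:=\Psi(s,k)+|s|$. By \eqref{eq:balance}, the monotonicity of $\partial_\psi\cO$ in $\psi$, and \eqref{ass:j},
\[
|f(e)|\leq|k|+Ch^{q-1}\leq\epsilon|f(t)|+Ch^{q-1}.
\]
Since $h^{q-1}+|f(\cdot)|\sim(h+|\cdot|)^{q-1}$, this implies $h+|e|\lesssim h+|t|$. Together with $0<\partial_k\Psi\leq1/\mu_h(e)$, we obtain
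\begin{equation}\label{eq:resist}
0<\partial_k\Psi(s,\pm j(t))\,j'(t)\leq C_1\epsilon\qquad\mbox{for all $s,t\in\R$}.
\end{equation}
The same inequality for $f(e)$ shows that $|e|\leq\frac12$ for $|t|\leq1$, provided $\epsilon$ and $h_*$ are small. We fix such $\epsilon$ and $h_*$, with $24C_1\epsilon\leq\frac12$.

On the set $\mathcal U:=\{(s,\psi):|s|\leq4,\ |\psi+|s||\leq\frac12\}$ we have $\partial_\psi^2\cW\gtrsim1$ and
\[
|\partial_s\partial_\psi\cW|\leq3\,\partial_\psi^2\cW+|\chi'||\partial_\psi\cO|\lesssim\partial_\psi^2\cW.
\]
Therefore
\begin{equation}\label{eq:ds}
|\Psi(s,\pm j(t))|+|\partial_s\Psi(s,\pm j(t))|\lesssim1\qquad\mbox{for $|s|\leq4$ and $|t|\leq1$}.
\end{equation}
At points of $\mathcal U$ with $|s|\geq1$, the three arguments occurring in $\cO$ have modulus at least $\frac32$. Consequently,
\begin{equation}\label{eq:control}
\mbox{the derivatives of $(1-\chi)\cO$ up to order two are $O(1)$ on $\mathcal U$.}
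\end{equation}

\step3 The switching layers. For $l\in\{1,\dots,4\}$ and $r\in[-3,3]$, put $\varsigma_l:=Q_{ll}\in\{\pm1\}$ and $a_{l,r}:=e_l-\frac r3e_5$, so that $a_{l,r}\cdot\oE=\xi_l-r$. Define
\begin{align*}
\psi_{l,r}(\xi)&:=\varsigma_l\Psi\big(\xi_l-r,\varsigma_lj(\nu)\big),\\
\tilde J_{l,r}(\xi)&:=j(\nu)e_6+\partial_s\cW\big(\xi_l-r,\varsigma_l\psi_{l,r}\big)\,a_{l,r}.
\end{align*}
By \eqref{eq:resist} and \eqref{eq:ds}, $\|\psi_{l,r}\|_{C^1}\lesssim1$.

Let $E=\oE+\psi_{l,r}e_6+\eta e_7$. Then $\tilde J_{l,r}$ is the gradient at $E$ of the function $\zeta\mapsto\cW(a_{l,r}\cdot\zeta,\varsigma_l\zeta_6)$. The part $\cW_0$ contributes four wires, with the laws $f,f,g,g$ and the directions
\[
\ell=\varsigma_le_6+\lambda a_{l,r},\qquad\lambda\in\{1,-1,3,-3\}.
\]
The part $-(1-\chi)\cO$ contributes a map $b$ for which $b\cdot\dd E$ is exact. By \eqref{eq:control}, $\|b\|_{C^1}\lesssim1$. The vector $v=e_5+\frac r3e_l$ is orthogonal to each $\ell$, and it satisfies $v\cdot E\geq2$ and $|v|\leq\sqrt2$. Hence $\dist(E,\R\ell)\geq1$. So $(E,\tilde J_{l,r})$ has the structure required in Proposition~\ref{P:wires}, with a constant $\lesssim1+\|\eta\|_{C^1}$.

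\step4 Averages over the switching layers. Since $|\xi_l|\leq1$, only values $|s|\geq2$ occur in the symmetric difference of the intervals $(\xi_l-3,\xi_l+3)$ and $(-3,3)$. The function $\Psi(s,k)$ is even in $s$, and $\partial_s\cW(s,\Psi(s,k))$ is odd in $s$. So \eqref{eq:far} gives
\[
\int_{\xi_l-3}^{\xi_l+3}\Psi(s,k)\,\dd s=\int_{-3}^3\Psi(s,k)\,\dd s-\xi_l^2,\qquad\int_{\xi_l-3}^{\xi_l+3}\partial_s\cW(s,\Psi(s,k))\,\dd s=2k\xi_l.
\]
Taking $k=\varsigma_lj(\nu)$ and summing over $l$, we find
\begin{equation}\label{eq:averages}
\sum_{l=1}^4\int_{-3}^3\psi_{l,r}\,\dd r=-H(\nu),\qquad\sum_{l=1}^4\int_{-3}^3\pi\tilde J_{l,r}\,\dd r=2j(\nu)Q\xi,
\end{equation}
where
\[
H(t):=t-2\int_{-3}^3\big(\Psi(s,j(t))-\Psi(s,-j(t))\big)\,\dd s.
\]
We have $H(0)=0$. By \eqref{eq:resist} and the choice of $\epsilon$, also $\frac12\leq H'\leq1$. Hence $f_0:=j\circ H^{-1}$ is a smooth $(h,C)$-law.

\step5 The balancing layer. Split $[-3,3]$ into $N$ intervals of equal length, with midpoints $r_1,\dots,r_N$, and put
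\[
\psi_0:=-\frac6N\sum_{l=1}^4\sum_{k=1}^N\psi_{l,r_k}=:H(\nu)+\mathcal E,\qquad\tilde J_0:=j(\nu)e_6+\mathcal E\,\nabla(j\circ\nu).
\]
For fixed $h$ and $j$, all functions involved are smooth in $(r,\xi)$. So \eqref{eq:averages} gives $\mathcal E\to0$ in $C^2(T)$ as $N\to\infty$. Since $f_0(H(\nu))=j(\nu)$, it follows that
\[
\tilde J_0=f_0(\psi_0)e_6+b,\qquad\mbox{where $b\to0$ in $C^1(T)$ as $N\to\infty$}.
\]
For $E=\oE+\psi_0e_6+\eta e_7$ we have
\[
\tilde J_0\cdot\dd E=j(\nu)H'(\nu)\,\dd\nu+\dd\big(j(\nu)\mathcal E\big).
\]
This is exact, and hence so is $b\cdot\dd E$. Moreover, $\dist(E,\R e_6)\geq3$. Thus, for $N$ large depending on $h$ and $j$, also $(E,\tilde J_0)$ has the structure required in Proposition~\ref{P:wires}, with one wire and a constant $\lesssim1+\|\eta\|_{C^1}$.

\step6 Conclusion. Let $\alpha$ run through $0$ and the pairs $(l,r_k)$, with weights $t_0=\frac1{25}$ and $t_{(l,r_k)}=\frac6{25N}$. These sum to $1$, and (a) holds with some $K\lesssim1$. By Steps 3 and 5, Proposition~\ref{P:wires} applies to all layers and all $\eta$ with $\|\eta\|_{C^1}\leq2K$, with one constant depending only on $n$ and $p$. Let $M$ and $\Lambda$ be the corresponding constants, and set $J_\alpha:=\tilde J_\alpha+M\oE$. Then (b) and (c) hold.

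By \eqref{eq:averages}, for $N$ large,
\[
R:=\sum_\alpha t_\alpha\pi J_\alpha-\tfrac2{25}j(\nu)Q\xi\qquad\mbox{satisfies}\qquad\|R-M\xi\|_{C^1}\leq1.
\]
It remains to see that $R$ is a gradient. Each form $J_\alpha\cdot\dd(\oE+\psi_\alpha e_6)=\pi J_\alpha\cdot\dd\xi+j(\nu)\,\dd\psi_\alpha$ is exact, and $\sum_\alpha t_\alpha\psi_\alpha=0$. So $\sum_\alpha t_\alpha\pi J_\alpha$ is a gradient. The same is true of $j(\nu)Q\xi=\frac12j(\nu)\nabla\nu$, and (d) follows.
\end{proof}

\appendix

\section{Proof of the extension lemma}\label{sec:app}

For $p=2$, Lemma~\ref{L:ext} is a form of the $C^{1,1}$ extension theorem for convex functions, see \cite{AM}. We reduce our case to Rockafellar's theorem \cite[Theorem 24.8]{Roc}, which states that every cyclically monotone set is contained in the subdifferential of a closed proper convex function.

\begin{proof}[Proof of Lemma~\ref{L:ext}]
Here constants may also depend on $\Lambda$, and we assume $(0,0)\in\mathcal G$. For two points we write $\delta E=E-\tilde E$ and so on, and $m=(|E|+|\tilde E|)^{p-2}$. Let $\varphi(X):=|X|^{p-2}X$. By \eqref{eq:segment},
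\begin{equation}\label{eq:varphi}
|\delta\varphi(X)|\sim(|X|+|\tilde X|)^{p-2}|\delta X|,\qquad\delta\varphi(X)\cdot\delta X\sim(|X|+|\tilde X|)^{p-2}|\delta X|^2.
\end{equation}
For small $\kappa>0$ we use the bijection $(E,J)\mapsto(E',J')$ given by
\begin{equation}\label{eq:cayley}
U:=\varphi^{-1}(J),\qquad E=E'+\kappa U,\qquad J=J'+\kappa\varphi(E').
\end{equation}

\step1 The image $\mathcal G'$ of $\mathcal G$ is cyclically monotone. Comparison with the origin in \eqref{def:adm} gives $|J|\sim|E|^{p-1}$ on $\mathcal G$. Hence $|U|\sim|E|\sim|E'|$ for small $\kappa$. By \eqref{def:adm} and \eqref{eq:varphi}, also $|\delta U|+|\delta E'|\lesssim|\delta E|$.

Consider a cycle $(E_k,J_k)$ in $\mathcal G$, and put $D:=\sum_k(|E_k|+|E_{k+1}|)^{p-2}|E_k-E_{k+1}|^2$. Summing the second inequality in \eqref{def:adm} gives $\sum_kJ_k\cdot(E_k-E_{k+1})\geq D/\Lambda$. Since $\varphi$ is cyclically monotone, \eqref{eq:varphi} yields, for $X=U$ and for $X=E'$,
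\[
\sum_k\varphi(X_k)\cdot(X_k-X_{k+1})\leq\sum_k\big(\varphi(X_k)-\varphi(X_{k+1})\big)\cdot(X_k-X_{k+1})\lesssim D.
\]
As $J'\cdot\delta E'=J\cdot\delta E-\kappa\varphi(U)\cdot\delta U-\kappa\varphi(E')\cdot\delta E'$, we conclude that
\[
\sum_kJ'_k\cdot(E'_k-E'_{k+1})\geq(\Lambda^{-1}-C\kappa)D\geq0
\]
for a suitable $\kappa=\kappa(\Lambda,n,p)$, which we now fix.

\step2 Conclusion. By Rockafellar's theorem, $\mathcal G'\subset\partial\Phi_0$ for a closed proper convex function $\Phi_0$. With $p'=p/(p-1)$, define $\Phi$ through its conjugate
\[
\Phi^*:=\big(\Phi_0+\tfrac\kappa p|\cdot|^p\big)^*+\tfrac\kappa{p'}|\cdot|^{p'}.
\]
Then $\Phi^*$ is superlinear, so $\Phi$ is finite. We have $(E,J)\in\partial\Phi$ if and only if $(E',J')\in\partial\Phi_0$. In particular, $\mathcal G\subset\partial\Phi$.

Since $(0,0)\in\partial\Phi_0$, every point of $\partial\Phi$ satisfies $J\cdot E'\geq\kappa|E'|^p$ and $J\cdot E\geq\kappa|U|^p$. Together with \eqref{eq:cayley}, this gives $|E'|\lesssim|U|\sim|E|$. For two points of $\partial\Phi$, the monotonicity of $\partial\Phi_0$, \eqref{eq:varphi} and $p<2$ therefore imply
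\[
\delta J\cdot\delta E\geq\kappa\,\delta\varphi(E')\cdot\delta E'+\kappa\,\delta\varphi(U)\cdot\delta U\gtrsim m\big(|\delta E'|^2+|\delta U|^2\big)\gtrsim m|\delta E|^2+m^{-1}|\delta J|^2.
\]
Thus $\partial\Phi$ is single-valued and satisfies \eqref{ass:cont} and \eqref{ass:mon}. Subtracting $\Phi(0)$ completes the proof.
\end{proof}

\end{document}
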